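\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mbS}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\om}{\omega}
\newcommand{\X}{\mathcal X}
\newcommand{\dd}{\mathrm d}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Integrable systems with arbitrary fundamental group]{Non-degenerate integrable systems on closed four-manifolds with arbitrary fundamental group}
\author{Claude}
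\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any finitely presented group $G$, we construct a closed symplectic four-manifold with fundamental group $G$ which carries a Liouville integrable system all of whose singular points are non-degenerate. The signature can be any non-positive integer, and the Euler characteristic can take every sufficiently large value compatible with an almost complex structure. Thus non-degenerate integrability places no restriction on the fundamental group of a closed phase space.

We also show that, for each non-positive value of the signature, all but finitely many homeomorphism types of simply connected closed symplectic four-manifolds contain such a phase space. In the non-spin case at most two types are missed altogether.
\end{abstract}

\maketitle

\section{Introduction}

The phase space of an integrable Hamiltonian system is filled, up to a singular set, by invariant tori. It is an old problem to decide how much this says about its topology. For geodesic flows it says a great deal. Kozlov~\cite{Ko} showed that an analytically integrable geodesic flow cannot live on a surface of genus at least two, and Taimanov~\cite{Ta} showed that in any dimension the fundamental group must be virtually abelian.

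The present paper treats the corresponding problem for closed phase spaces.

\subsection{Integrable systems and their phase spaces}

\begin{definition}
An \emph{integrable system} $(M,\om,F)$ consists of a symplectic four-manifold $(M,\om)$, called the \emph{phase space}, and a smooth map $F=(F_1,F_2)\colon M\to\R^2$ whose components Poisson commute and are independent almost everywhere. The system is \emph{non-degenerate} if every singular point of $F$ is non-degenerate in the usual sense, recalled in Section~\ref{sec:sing}.
\end{definition}

Some condition on the singularities is needed, since every symplectic manifold carries a highly degenerate smooth integrable system, see Fomenko~\cite{Fo}. Non-degeneracy is the analogue of the Morse condition.

\begin{question}\label{q}
Which groups are fundamental groups of closed phase spaces of non-degenerate integrable systems? Which simply connected four-manifolds are such phase spaces, up to homeomorphism?
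\end{question}

\subsection{Main results}

We answer the first part of Question~\ref{q} completely. Write $\chi$ for the Euler characteristic and $\sigma$ for the signature, and recall that $\chi+\sigma$ is divisible by $4$ for every closed symplectic four-manifold.

\begin{theorem}\label{thm:groups}
For every finitely presented group $G$ there is an integer $c_0$ with the following property. For all integers $c\geq c_0$ and $n\geq 0$ there is a non-degenerate integrable system $(M,\om,F)$ on a closed connected four-manifold with
\[
\pi_1(M)\cong G,\qquad \sigma(M)=-n,\qquad \chi(M)+\sigma(M)=4c.
\]
\end{theorem}

Taking products with the height function on $\mbS^2$, we realize $G$ in every higher even dimension as well.

For the second part of Question~\ref{q}, recall that $b^+$ is odd for a simply connected closed symplectic four-manifold.

\begin{theorem}\label{thm:homeo}
Let $N$ be a closed, oriented, simply connected smooth four-manifold with $b^+(N)$ odd and $\sigma(N)\leq 0$. Suppose that either
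\begin{enumerate}
\item $N$ is not spin and $(b^+(N),b^-(N))\notin\{(3,3),(3,4)\}$, or
\item $N$ is spin and $b^+(N)\geq 5+|\sigma(N)|/2$.
\end{enumerate}
Then $N$ is homeomorphic, preserving orientations, to the phase space of a non-degenerate integrable system.
\end{theorem}

\begin{remark}
For each $\sigma\leq 0$ this leaves finitely many homeomorphism types undecided. We do not treat positive signature, and we do not prescribe the smooth structure or the symplectic form. Non-degeneracy is meant pointwise, so no non-splitting condition is imposed on the fibers. Our systems have a globally defined map $F$ and no focus-focus points.
\end{remark}

\subsection{Background and relation to other works}

If hyperbolic singularities are excluded, then Question~\ref{q} falls under the classification of almost toric four-manifolds by Leung \& Symington~\cite{LS}. There the fundamental groups are solvable, and the simply connected examples are rational surfaces and the K3 surface. Once hyperbolic singularities are admitted, one also has products of surfaces, and Zung~\cite{Zu} introduced integrable surgery as a way to build further examples. Hohloch \& Palmer~\cite{HP} constructed systems with non-degenerate and parabolic singularities on all closed four-manifolds with a Hamiltonian circle action; these manifolds are rational or ruled. To our knowledge it was not known whether every finitely presented group occurs.

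Without the integrable system, the realization of all finitely presented groups is due to Gompf~\cite{Go}. Baldridge \& Kirk~\cite{BK07} gave a construction from mapping tori of surfaces, and we too encode the group in surface diffeomorphisms. Simply connected symplectic four-manifolds of signature zero have been studied by Baykur \& Hamada~\cite{BH}, and very recently in~\cite{Ba,APY,Pen}, where examples smaller than ours are obtained. What is new here is the integrable system. By Taubes~\cite{Tau}, our non-spin examples with $b^+\geq3$ are not diffeomorphic to connected sums of copies of $\CP^2$ and $\CPb$, so they are exotic phase spaces.

The proof uses several known ideas. Restricting commuting functions to a constraint manifold goes back at least to Moser~\cite{Mo}. Fibers of a sum map from a product of surfaces to a torus were studied, in the holomorphic setting, by Dimca \& Papadima \& Suciu~\cite{DPS}. We modify integrable systems through families of functions on reduced spaces, as in Hohloch \& Palmer~\cite{HP}. Our regluings are compositions of Luttinger surgeries~\cite{Lu}, and the commutator argument in Proposition~\ref{prop:sc} is of the kind used by Baldridge \& Kirk~\cite{BK08} and Akhmedov \& Park~\cite{AP}.

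\subsection{Sketch of the proof}

We start with three surfaces $\Sigma_i$, each equipped with a Morse function $f_i$ and a map to a torus or a cylinder. Under a simple compatibility condition, the differences $f_i-f_j$ form a non-degenerate integrable system on a fiber $M$ of the sum of the three maps.

The manifold $M$ contains many products of an annulus with a surface. We cut such a product open and reglue it by a diffeomorphism of the surface. The second integral then has to pass from one Morse function to another along the annulus. A birth or death of critical points would create a degenerate orbit, and a theorem of Matveev and Sharko allows us to avoid this.

Three such regluings make handles of the three surfaces act on one another cyclically, which kills their fundamental groups. Further regluings kill the rest of $\pi_1(M)$, apart from a subsurface of $\Sigma_1$ reserved for $G$.

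\subsection{Outline of paper}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:model} constructs the basic examples and Section~\ref{sec:twist} describes the regluings. Theorems~\ref{thm:groups} and~\ref{thm:homeo} are proved in Sections~\ref{sec:groups} and~\ref{sec:homeo}.

\section{Preliminaries}\label{sec:prelim}

We write $\mbS^1=\R/\Z$ and define Hamiltonian vector fields by $\om(\X^f,\cdot)=-\dd f$. All surfaces are oriented.

\subsection{Non-degenerate singular points}\label{sec:sing}

A point $p$ where $\dd F=0$ is \emph{non-degenerate} if the linearizations of $\X^{F_1}$ and $\X^{F_2}$ are independent and some linear combination of them has four distinct eigenvalues. If $\dd F$ has rank one at $p$, say $\dd F_1(p)\neq0=\dd F_2(p)$, then $p$ is \emph{non-degenerate} if the Hessian of $F_2$ is non-degenerate on $\ker \dd F_1/\R\X^{F_1}$. These conditions are unchanged when $F$ is composed with a local diffeomorphism of $\R^2$, see Bolsinov \& Fomenko~\cite{BF}.

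\begin{lemma}\label{lem:criteria}
Let $F_1$ and $F_2$ Poisson commute. In each of the following situations $p$ is a regular point or a non-degenerate singular point.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Near $p$, the manifold is a product of symplectic surfaces, and $F_1,F_2$ are Morse functions on the two factors.
\item Near the orbit of $p$, the function $F_1$ generates a free circle action, and $F_2$ induces Morse functions on the reduced spaces.
\item Near $p$, the function $F_1$ generates a non-trivial circle action which fixes a surface through $p$, and $F_2$ restricts to a Morse function on this surface.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow directly from the definition, see Hohloch \& Palmer~\cite[Section 2]{HP}. In (c), split $T_pM$ into the tangent plane of the surface and its symplectic complement. The Hessian of $F_1$ vanishes on the first plane and is definite on the second. This settles the case $\dd F_2(p)\neq0$. If $\dd F_2(p)=0$, then the linearization of $\X^{F_2}$ preserves both planes and is invertible on the first, so a generic linear combination has four distinct eigenvalues.
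\end{proof}

Near an elliptic-elliptic point, $F$ is the standard toric momentum map of $\mathbb C^2$ followed by a local diffeomorphism, by Eliasson~\cite{El}. A small toric blowup at such a point therefore yields a non-degenerate system on $M\#\CPb$. It has new elliptic-elliptic points, so the operation can be repeated.

\subsection{Families of Morse functions}

Morse functions on a compact surface $R$ are required to be locally constant on $\partial R$ and to have no critical points there. The \emph{sign} of a boundary circle is the sign of the outward derivative.

\begin{theorem}[Matveev, Sharko; see Maksymenko~{\cite[Main Theorem]{Ma}}]\label{thm:MS}
Two real-valued Morse functions on a compact connected surface are joined by a path of Morse functions if they have the same number of critical points of each index and give the same sign to each boundary circle.
\end{theorem}

We need the following relative version.

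\begin{lemma}\label{lem:path}
Let $h_0,h_1$ be Morse functions on a compact connected surface $R$ which agree near $\partial R$ and have the same number of critical points of each index. Suppose that all boundary circles, if there are any, have the same sign. Then there is a smooth path of Morse functions $h_t$, stationary for $t$ near $0$ and $1$, all of which agree with $h_0$ on one neighborhood of $\partial R$.
\end{lemma}

\begin{proof}
We may assume that the sign is positive. Take a path from Theorem~\ref{thm:MS}. Since the Morse condition is open, we may make it smooth and stationary near its ends. After subtracting constants which depend on $t$ and vanish near $t=0,1$, we have $h_t\leq h_0$ on $\partial R$.

Near a boundary circle write $h_0=\mathrm{const}-r$, where $r\geq0$ is a collar coordinate. On a thin collar we have $h_0=h_1$ and $\partial_rh_t\leq-\varepsilon$ for all $t$ and some $\varepsilon>0$. Add to $h_t$ a non-negative multiple of a non-increasing cutoff function of $r$ so that $h_t=h_0$ on the circle. The bound on $\partial_rh_t$ persists, and now $|h_t-h_0|\leq Kr$ for some $K$. Choose $\lambda(r)\in[0,1]$ equal to $0$ near $r=0$ and to $1$ near the inner end of the collar, with $|r\lambda'|<\varepsilon/K$. Then $(1-\lambda)h_0+\lambda h_t$ has negative $r$-derivative on the collar. Doing this at each boundary circle gives the required path.
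\end{proof}

\subsection{Surface diffeomorphisms and spin structures}\label{sec:surf}

Let $R$ be a compact connected surface with one boundary circle, which contains the base point. Every automorphism of $\pi_1(R)$ fixing the boundary loop is induced by a diffeomorphism which is the identity near $\partial R$, see~\cite[Chapter 5]{ZVC}. By Moser's method it can be chosen to preserve a given area form.

For a one-holed torus with standard generators $a,b$, we denote by $\varphi$ such a diffeomorphism with
\begin{equation}\label{eq:phi}
\varphi_*(a)=ab,\qquad \varphi_*(b)=a^{-1}.
\end{equation}
This automorphism does fix $aba^{-1}b^{-1}$. Notice that the relations $\varphi_*(a)=a$ and $\varphi_*(b)=b$ force $a=b=1$.

By Johnson~\cite{Jo}, spin structures on a surface correspond to functions $q\colon H_1(\,\cdot\,;\Z/2)\to\Z/2$ with $q(v+w)=q(v)+q(w)+v\cdot w$. Here $q$ vanishes on an embedded circle exactly when the induced spin structure on it bounds. On a one-holed torus, $\varphi$ permutes the three non-zero classes cyclically. Hence it preserves exactly one spin structure, the \emph{odd} one, for which $q=1$ on all three classes. On a closed surface, two spin structures with the same Arf invariant differ by an orientation preserving diffeomorphism.

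\section{Integrable systems inside products of three surfaces}\label{sec:model}

From now on $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$.

\subsection{The three surfaces}\label{sec:surfaces}

The construction has two versions: the \emph{torus model}, where $Q=\R/\Z$, and the \emph{cylinder model}, where $Q=\R$. Fix integers $g,m\geq1$, with $m=1$ in the cylinder model, and put
\[
(g_1,g_2,g_3)=(g,1,1),\qquad (m_1,m_2,m_3)=(m,1,1),\qquad \delta=\tfrac1{10}.
\]
Use coordinates $(s,\theta)$ on $Q\times\mbS^1$. Let $\xi\colon Q\to Q$ be a smooth map which vanishes on $[-\delta,\delta]$, has positive derivative elsewhere, maps $[-2\delta,2\delta]$ to itself, and is the identity outside this interval. Let
\[
\eta(s,\theta)=\theta-\theta\,\zeta(s,\theta)\in\mbS^1,
\]
where $\zeta$ is a bump function supported in $\{|s|,|\theta|<\delta\}$, non-increasing in $|\theta|$, and equal to $1$ near a small round disk $D$ centered at the origin. Then $\partial_\theta\eta\geq0$ and $\eta(s,0)=0$.

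Let $\Sigma_i$ be obtained from $Q\times\mbS^1$ by replacing $D$ with a compact surface $H_i$ of genus $g_i$ with one boundary circle. Give $\Sigma_i$ an area form equal to $\dd s\wedge\dd\theta$ outside $H_i$. Define a smooth map
\[
p_i=(x_i,y_i)\colon\Sigma_i\to Q\times\mbS^1
\]
by $p_i=(\xi,m_i\eta)$ outside $H_i$ and $p_i=0$ on $H_i$.

Choose a one-holed torus $T_i\subset\inte H_i$ with a base point $o_i\in\partial T_i$ and standard generators $a_i,b_i$. Choose two disjoint annuli $A_i,A_i'\subset\inte T_i$ parallel to $a_i$, so that $a_i$ misses them and $b_i$ crosses each once. In $\inte H_1\setminus T_1$ choose a surface $S$ of genus $g-1$ with one boundary circle. Finally, choose Morse functions $f_i\colon\Sigma_i\to\R$ such that:
\begin{itemize}
\item $f_i=s$ outside the strip $\{|s|<\delta\}$, where in the torus model we take $s\in[\delta,1-\delta]$;
\item $f_i=2$ on $\partial H_i$ and $f_i>2$ on $\inte H_i$;
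\item $\partial H_i$, $\partial T_i$ and $\partial S$ are regular level circles, and $A_i,A_i'$ are unions of regular level circles.
\end{itemize}
Such functions exist: prescribe them on the stated sets and extend generically. The key property is
\begin{equation}\label{eq:key}
\dd x_i=\rho_i\,\dd f_i,\qquad \rho_i\geq 0,
\end{equation}
where $\rho_i=\xi'(s)$ outside $H_i$ and $\rho_i=0$ on $H_i$. Moreover $\rho_i>0$ wherever $x_i\neq0$, and $x_i$ vanishes near the critical points of $f_i$.

\subsection{The integrable system}

On the symplectic product $\Sigma_1\times\Sigma_2\times\Sigma_3$, with points $z=(z_1,z_2,z_3)$, put $x=\sum x_i$ and $y=\sum y_i$. Define
\[
\widetilde M=\{x=\tfrac12,\ y=0\},\qquad F=(f_1-f_3,\ f_2-f_3).
\]
Up to a linear isomorphism of $\R^2$, the map $F$ equals $(f_i-f_k,\,f_j-f_k)$ for each $i$.

\begin{proposition}\label{prop:model}
The set $\widetilde M$ is a symplectic submanifold, and $F$ is a non-degenerate integrable system on it. Moreover, $W_i=\{p_j+p_k=(\frac12,0)\}\subset\Sigma_j\times\Sigma_k$ is a symplectic surface on which $h_i=f_j-f_k$ is Morse and $f_k$ is locally a smooth function of $h_i$.
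\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{Commutativity.}
We have $\X^x=\sum\rho_i\partial_{\theta_i}$. On $\{x=\frac12\}$ some $\rho_i$ is positive, so $\dd y(\X^x)=\sum m_i\rho_i>0$. Thus $\{x=\frac12\}$ is a hypersurface, and $\widetilde M$ is a hypersurface in it transverse to the characteristic direction. Hence $\widetilde M$ is symplectic.

Let $f=\sum c_if_i$ with constants $c_i$. By~\eqref{eq:key}, $\X^f$ is tangent to $\{x=\frac12\}$. So the Hamiltonian vector field of $f|_{\widetilde M}$ differs from $\X^f$ by a multiple of $\X^x$. Both $\X^f$ and $\X^x$ annihilate every $f_i$, so the restrictions of the $f_i$ Poisson commute.

\textbf{Step 2:} \emph{Regular points.}
Suppose that $\dd f_i(z_i)\neq0$ for all $i$, that $\sum c_i=0$, and that $\dd f$ vanishes on $T_z\widetilde M$. Then $\dd f$ vanishes on $T_z\widetilde M\oplus\R\X^x=\ker\dd x$. By~\eqref{eq:key}, the vector $(c_i)$ is a multiple of $(\rho_i)$. As $\sum\rho_i>0$, all $c_i$ vanish. So $z$ is a regular point of $F$.

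\textbf{Step 3:} \emph{The surfaces.}
Consider $W=\{p_j+p_k=(\frac12,e)\}$ for any $e\in\mbS^1$. The arguments above show that $W$ is a symplectic surface, and that $h=f_j-f_k$ is regular wherever $\dd f_j(z_j)$ and $\dd f_k(z_k)$ are non-zero. On $W$ we have $(\rho_j+\rho_k)\,\dd f_k=-\rho_j\,\dd h$, so near such a point $f_k$ is a function of $h$. Near a point where $z_j$ is critical we have $x_j=0$ and $x_k=f_k=\frac12$. There $z_j$ is a local coordinate on $W$ and $h=f_j-\frac12$. Similarly, near a point where $z_k$ is critical, $z_k$ is a local coordinate and $h=\frac12-f_k$. This proves the last claim.

\textbf{Step 4:} \emph{Singular points.}
Suppose that $z_i$ is critical for $f_i$, so that $x_i=0$ nearby. Replacing $y_i$ by the constant $y_i(z_i)$ gives a second local transversal to $\X^x$ through $z$. The flow of $\X^x$ identifies the two transversals symplectically and preserves $f_1,f_2,f_3$. The second transversal is locally $\Sigma_i\times W$, with $W$ as in Step 3. On it, $(f_i-f_k,h)$ differs from $(f_i,h)$ by a local diffeomorphism of $\R^2$, and Lemma~\ref{lem:criteria}(a) applies.
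\end{proof}

In the torus model $\widetilde M$ is closed, and we put $M=\widetilde M$.

In the cylinder model we compactify by symplectic cutting~\cite{Le}. Since each $f_i-x_i$ is bounded, $\sum f_i$ is bounded on $\widetilde M$ and $F$ is proper. For large $L$ consider the preimage of the hexagon
\[
\{|F_1|\leq L,\ |F_2|\leq L,\ |F_1-F_2|\leq L\}.
\]
Near the preimage of a side $f_j-f_k=\pm L$, the points $z_j$ and $z_k$ lie far out in the cylindrical ends. There $f_j-f_k$ generates the free circle action $(\theta_j,\theta_k)\mapsto(\theta_j+t,\theta_k-t)$. Over a vertex the two circle actions form a free torus action. Cutting along the six sides gives a closed symplectic manifold $M$, to which $F$ descends.

The points over the vertices are toric fixed points. On the fixed surface over an open side, $z_i$ is a local coordinate and $2f_i-f_j-f_k=2f_i+x_i-\frac12$. This function is Morse, since its differential is $(2+\rho_i)\,\dd f_i$. So the system is non-degenerate by Lemma~\ref{lem:criteria}(c). We keep the name $W_i$ for the closed surface obtained by cutting $W_i$ at $h_i=\pm L$.

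\subsection{The topology of the models}\label{sec:top}

In both models the subset $\{z_i\in H_i\}$ of $M$ is the symplectic product $H_i\times W_i$. The surface $W_i$ contains $m_k$ copies of $H_j$ and $m_j$ copies of $H_k$. Let $W_i^\circ$ be the complement of their interiors. The subset $\{z_i\in H_i,\ z_k\in H_k\}$ consists of $m_j$ copies of $H_i\times H_k$, on which $f_j=\frac12$. No point of $M$ has $z_i\in H_i$ for all three indices.

Let $M^0$ be the manifold defined by the same equations with the disks $D$ left in place, and let $E_i=\{z_i=0\}\subset M^0$. Then $M$ arises from $M^0$ by three successive replacements of a product $D\times(\text{surface})$ with $H_i\times(\text{surface})$.

To identify $M^0$, deform $(\xi,\eta)$ linearly to $(s,\theta)$. This deformation fixes the origin, and its Jacobian is everywhere positive for positive times. So the equations defining $M^0$, the $E_i$ and their intersections remain regular. In the cylinder model nothing changes in the ends, and the region which is cut out is $\{\max s_i-\min s_i\leq L\}$ throughout. At the end of the deformation the equations are linear, and we read off the following.
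\begin{itemize}
\item In the torus model, $M^0\cong\T^4$ with coordinates $(z_1,z_2)$. The $E_i$ are tori, and $E_3$ is a graph over $z_1$. Hence $\pi_1(M^0)=\pi_1(E_1)\oplus\pi_1(E_3)$.
\item In the cylinder model, $M^0$ is the toric manifold $\CP^2\#3\CPb$ of the hexagon, and the $E_i$ are spheres.
\end{itemize}
Novikov additivity gives $\sigma(M)=\sigma(M^0)$, and inclusion-exclusion gives
\[
\chi(M)=\chi(M^0)-2\sum_i g_i\chi(E_i)+4\sum_i m_ig_jg_k .
\]
Therefore
\begin{equation}\label{eq:numbers}
(\chi(M),\sigma(M))=
\begin{cases}
(8g+4m,\ 0)&\text{in the torus model},\\
(4g+2,\ -2)&\text{in the cylinder model}.
\end{cases}
\end{equation}

\section{Twisting integrable systems}\label{sec:twist}

\subsection{The twisting operation}

\begin{definition}
Let $A\times R\subset M$ be a symplectically embedded product of an annulus $A=[u_0,u_1]\times\mbS^1$ and a compact connected surface $R$. Let $\psi$ be an area preserving diffeomorphism of $R$ which is the identity near $\partial R$. To \emph{twist $A\times R$ by $\psi$} means to cut along $\{u_*\}\times\mbS^1\times R$, for some $u_0<u_*<u_1$, and to glue $(u_*^-,\theta,w)$ to $(u_*^+,\theta,\psi(w))$.
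\end{definition}

The result is again symplectic. It is obtained by removing $A\times R$ and gluing it back, so $\chi$ and $\sigma$ are unchanged.

\begin{proposition}\label{prop:twist}
Let $(M,\om,F)$ be non-degenerate. Suppose that $F=\Phi(u,h)$ on $A\times R$, where $\Phi$ is a diffeomorphism of $\R^2$, $u$ is the first coordinate of $A$, and $h$ is a Morse function on $R$ giving all boundary circles the same sign. Then the twisted manifold carries a non-degenerate integrable system which equals $F$ outside $A\times R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:path} there are Morse functions $h_u$, for $u\in[u_0,u_*]$, which agree with $h$ near $\partial R$, with $h_u=h$ for $u$ near $u_0$ and $h_u=h\circ\psi$ for $u$ near $u_*$. Use $\Phi(u,h_u)$ for $u\leq u_*$ and $\Phi(u,h)$ for $u\geq u_*$. This map is smooth on the twisted manifold and equals $F$ near $\partial(A\times R)$. The action variable of the circles $\{u=\mathrm{const}\}$ is a reparameterization of $u$. It generates a free circle action which preserves the second component and has reduced spaces $R$. Now apply Lemma~\ref{lem:criteria}(b).
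\end{proof}

\subsection{Straightening the momentum map}\label{sec:straight}

On $H_i\times H_k$ the map $F$ is an affine function of $(f_i,f_k)$, so Proposition~\ref{prop:twist} applies there directly. In the torus model we also want to twist inside $H_i\times W_i^\circ$, and this requires a preparation.

Choose a smooth function $\kappa$ with $\kappa(t)=\frac12$ for $t\geq1$ and $\kappa(t)=\frac12-t$ for $t\leq-1$, and put
\[
r_i=f_k-\kappa(h_i)\colon W_i\to\R .
\]
On $H_i\times W_i$ we then have $F=\Phi_i(f_i-r_i,\,h_i)$ for a diffeomorphism $\Phi_i$ of $\R^2$.

On the copies of $H_j$ in $W_i$ we have $f_k=\frac12$ and $h_i\geq\frac32$. On the copies of $H_k$ we have $f_k=\frac12-h_i$ and $h_i\leq-\frac32$. So $r_i$ is supported in $\inte W_i^\circ$, and it does not depend on how $f_1,f_2,f_3$ are chosen inside $H_1,H_2,H_3$.

Call an annulus $A\subset H_i$ of regular level circles \emph{long} if the interval $f_i(A)$ has length greater than $10\max|r_i|$. Choosing $f_i|_{H_i}$ last, we may and do assume that $A_i'$ is long.

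\begin{lemma}\label{lem:straight}
Let $A\subset H_i$ be an annulus of regular level circles, and let $\beta$ be a smooth function on $f_i(A)$ with $|\beta'|\max|r_i|<1$. Then
\begin{equation}\label{eq:beta}
\Phi_i\big(f_i-\beta(f_i)\,r_i,\ h_i\big)
\end{equation}
is a non-degenerate integrable system on $A\times W_i$.
\end{lemma}

\begin{proof}
Locally $r_i=\varrho(h_i)$ for a smooth function $\varrho$, by Proposition~\ref{prop:model}. The map $(u,v)\mapsto(u-\beta(u)\varrho(v),v)$ is a local diffeomorphism. So the claim follows from Lemma~\ref{lem:criteria}(a) applied to $(f_i,h_i)$.
\end{proof}

For $A=A_i'$ we can take $\beta=1$ near the ends and $\beta=0$ on the middle third, which corresponds to an annulus $A_i''\subset A_i'$. We replace $F$ by~\eqref{eq:beta}. This changes $F$ only inside the three disjoint sets $A_i'\times W_i^\circ$, and afterwards $F=\Phi_i(f_i,h_i)$ on $A_i''\times W_i$.

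\subsection{A triangle}\label{sec:triangle}

The following subset will serve as a common base point. Let $\gamma_i\colon[0,1]\to\Sigma_i$ be an embedded arc which starts at $o_i$, runs through $H_i$ to $\partial H_i$ without meeting $S$ or returning to $T_i$, and continues along the positive $s$-axis to $(\frac12,0)$. Then $y_i\circ\gamma_i=0$. The function $x_i\circ\gamma_i\colon[0,1]\to[0,\frac12]$ is first zero and then increases strictly to $\frac12$. Put
\[
\Delta=\Big\{(\gamma_1(t_1),\gamma_2(t_2),\gamma_3(t_3))\ \Big|\ \sum x_i(\gamma_i(t_i))=\tfrac12\text{ in }\R\Big\}\subset M .
\]
Each ray from the origin into the cube $[0,1]^3$ contains exactly one solution $t$, so $\Delta$ is homeomorphic to a triangle.

Its side $\{t_i=0\}$ is $\{o_i\}\times\epsilon_i$, where $\epsilon_i$ is an arc in $W_i$ from $o_j$ to $o_k$. Every point of $\Delta$ with $z_i\in H_i$ lies in $H_i\times\epsilon_i$. In the torus model, $W_i^\circ$ is a torus with holes, and $\epsilon_i$ crosses it in one arc joining two different holes. So we can choose a one-holed torus $V_i\subset\inte W_i^\circ$ disjoint from $\epsilon_i$.

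\subsection{The twisted models}\label{sec:list}

Fix area preserving diffeomorphisms $\alpha,\alpha'$ of $S$ which are the identity near $\partial S$. Let $R_i$ be $W_i$ with the interiors of the copies of $H_j$ removed. We perform the following twists, where $\varphi$ is as in~\eqref{eq:phi}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For each $i$, twist $A_i\times T_k$ by $\varphi$, in the copy of $H_i\times H_k$ which contains a vertex of $\Delta$. The direction of the twist is chosen so that~\eqref{eq:rel} below holds.
\item\label{T2} Twist $A_2\times S$ by $\alpha$ and $A_3\times S$ by $\alpha'$.
\item\label{T3} In the torus model, twist $A_i''\times R_i$ by a copy of $\varphi$ supported in $V_i$. We do this for $i=1$ and $i=3$, and optionally for $i=2$.
\item\label{T4} In the torus model, optionally twist $B\times C$ by $\tau$. Here $B\subset\inte V_2$ is a non-separating annulus, $C\subset H_2\setminus T_2$ is a collar of $\partial H_2$ consisting of regular level circles, and $\tau$ is a Dehn twist of $C$ which rotates these circles in action-angle coordinates.
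\end{enumerate}
These regions are pairwise disjoint. Indeed, those which meet $\inte(H_i\times H_k)$ do so in $A_i\times T_k$ and $A_i''\times H_k$, together with $A_2\times S$ if $i=2$ and $S\times A_3$ if $i=1$. Those which meet $\inte(H_i\times W_i^\circ)$ lie over $A_i''$, or over $C$ if $i=2$.

Proposition~\ref{prop:twist} applies to \ref{T1}--\ref{T3}. For \ref{T3}, note that $h_i=\frac32$ on $\partial R_i$ and that all boundary circles are positive. The gluing map of \ref{T4} preserves $F$. We conclude:

\begin{proposition}\label{prop:Mprime}
The twisted manifold $M'$ is closed and connected, carries a non-degenerate integrable system, and has the invariants~\eqref{eq:numbers}. The system has an elliptic-elliptic point, given by maxima of $f_2$ and $f_3$ in $H_2\times H_3$.
\end{proposition}

\section{All finitely presented groups occur}\label{sec:groups}

\subsection{The fundamental group of the twisted models}

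All gluing maps preserve the sets $\{z_i\in H_i\}$ and $\{z_1\in S\}$, so these are also defined in $M'$. Let $M''=M'\setminus\{z_1\in\inte S\}$.

\begin{proposition}\label{prop:sc}
The manifold $M''$ is simply connected.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{The handles $T_i$.}
All gluing maps fix the points of $\Delta$ and of the three sets $T_i\times\epsilon_i$. We may therefore use the contractible set $\Delta$ as base point of $M''$. The maps $T_i\to T_i\times\{w\}$, for $w\in\epsilon_i$, all induce the same homomorphism $\pi_1(T_i,o_i)\to\pi_1(M'',\Delta)$. We denote the images of $a_i,b_i$ by the same letters.

The copy of $T_i\times T_k$ at a vertex of $\Delta$ has become a $T_k$-bundle over $T_i$ with section $T_i\times\{o_k\}$. Its monodromy is trivial along $a_i$ and is $\varphi$ along $b_i$. Hence, for $(i,k)=(1,3),(2,1),(3,2)$,
\begin{equation}\label{eq:rel}
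[a_i,a_k]=[a_i,b_k]=1,\qquad b_ia_kb_i^{-1}=a_kb_k,\qquad b_ib_kb_i^{-1}=a_k^{-1}.
\end{equation}
In particular $a_1$ commutes with $a_2$ and with $b_3$. So it commutes with $b_2=a_2^{-1}b_3a_2b_3^{-1}$. Then $a_1b_1=b_2a_1b_2^{-1}=a_1$, which gives $b_1=1$, and $a_1^{-1}=b_2b_1b_2^{-1}=1$. By cyclic symmetry all $a_i$ and $b_i$ are trivial.

\textbf{Step 2:} \emph{The handles $V_1$ and $V_3$ of the torus model.}
For $i=1,3$, the set $T_i\times V_i$ has become a $V_i$-bundle over $T_i$ with monodromy $\varphi^{\pm1}$ along $b_i$. Consider the section $T_i\times\{w\}$ with $w\in\partial V_i$. We can move $w$ to $\epsilon_i$ within $W_i^\circ\setminus\inte V_i$, so this section is trivial on fundamental groups by Step~1. Hence $\varphi_*(v)=v$ in $\pi_1(M'')$ for all $v\in\pi_1(V_i)$. By~\eqref{eq:phi}, the image of $\pi_1(V_i)$ is trivial.

\textbf{Step 3:} \emph{Generators.}
Let $P$ be the set where $z_i\notin\inte H_i$ for all $i$. It is unaffected by the twists, and it is the complement in $M^0$ of a neighborhood of $E_1\cup E_2\cup E_3$. Put $H_1'=H_1\setminus\inte S$, $H_2'=H_2$ and $H_3'=H_3$. We build $M''$ from $P$ in two stages.

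First attach the twisted pieces $H_i'\times W_i^\circ$ along the connected sets $\partial H_i\times W_i^\circ$. Each piece is a $W_i^\circ$-bundle over $H_i'$ with a section, apart from the effect of \ref{T4}. That twist only changes the product structure of the collar $C\times W_2^\circ$, since $\tau$ preserves each level circle. So the fundamental group of each piece is generated by those of its attaching set and of a section $T_i\times\{w\}$ with $w\in\epsilon_i$. The latter contributes nothing, by Step~1.

Then attach the twisted copies of $H_i'\times H_k'$ along $(\partial H_i\times H_k')\cup(H_i'\times\partial H_k)$. This set is connected and contains a fiber and a section, so no generators are added. By van Kampen's theorem, $\pi_1(P)\to\pi_1(M'')$ is onto.

\textbf{Step 4:} \emph{Meridians.}
The circle $\mu_i=\partial H_i\times\{w\}$, with $w\in\epsilon_i\cap W_i^\circ$, is a meridian of $E_i$. For $i=2,3$ it is freely homotopic to $[a_i,b_i]$ and hence trivial in $M''$.

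The boundary of a copy of $W_3^\circ$ in $\partial P$ consists of one meridian of $E_1$ and $m$ meridians of $E_2$. In the cylinder model this surface is an annulus. In the torus model it becomes planar after removing $V_3$, and $\partial V_3$ is trivial by Step~2. In both cases $\mu_1$ is trivial.

Thus $\pi_1(M'')$ is a quotient of $\pi_1(M^0)$. This group is trivial in the cylinder model. In the torus model it is generated by $\pi_1(V_1)$ and $\pi_1(V_3)$, and Step~2 finishes the proof.
\end{proof}

The set $\{z_1\in S\}\subset M'$ is an $S$-bundle over $W_1$ with boundary $\partial S\times W_1$. Its monodromy group is generated by $\alpha$ and $\alpha'$. Van Kampen's theorem and Proposition~\ref{prop:sc} give
\begin{equation}\label{eq:pi1}
\pi_1(M')\cong\pi_1(S)\big/\big\langle\!\big\langle\,\partial S,\ v^{-1}\alpha_*(v),\ v^{-1}\alpha'_*(v)\ \big|\ v\in\pi_1(S)\,\big\rangle\!\big\rangle .
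\end{equation}

\subsection{Encoding a group in two diffeomorphisms}

\begin{lemma}\label{lem:group}
Every finitely presented group $G$ is isomorphic to the right hand side of~\eqref{eq:pi1} for some $S$, $\alpha$ and $\alpha'$.
\end{lemma}

\begin{proof}
By introducing new generators equal to old ones, choose a finite presentation, with at least one generator, in which every relator is non-empty and contains each generator at most once. Take a three-ball with one $1$-handle for each generator. Each relator is represented by a simple closed curve on the boundary of this handlebody: pass once over the relevant handles and join their feet by disjoint arcs. This curve meets the meridian of some handle once, so it is non-separating.

Let $c_1,\dots,c_\ell$ be these curves together with the meridians of the handles. They need not be disjoint. Let $S_0$ be the boundary of the handlebody minus a small disk away from the curves. Then $\pi_1(S_0)/\langle\!\langle c_1,\dots,c_\ell\rangle\!\rangle\cong G$, and $\partial S_0$ is trivial in this quotient.

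Let $S$ be the boundary connected sum of $\ell$ copies of $S_0$. Then $\pi_1(S)=\Gamma_1*\dots*\Gamma_\ell$ with $\Gamma_l=\pi_1(S_0)$, and the boundary loop is the product $d=d_1\cdots d_\ell$ of those of the summands. Let $\alpha$ be the product over $l$ of the Dehn twists about $c_l$ in the $l$-th summand. Each of these curves is crossed exactly once by some loop in its summand. So the relations $\alpha_*(v)=v$ are equivalent to killing $c_l\in\Gamma_l$ for every $l$.

Define $\alpha'_*$ as the identification $\Gamma_l\to\Gamma_{l+1}$ for $l<\ell$, and on $\Gamma_\ell$ as the identification with $\Gamma_1$ followed by $v\mapsto d^{-1}vd$. It sends $d$ to $(d_1^{-1}d)(d^{-1}d_1d)=d$. Hence it is onto, and so it is an automorphism of the free group $\pi_1(S)$. By Section~\ref{sec:surf} it is induced by a diffeomorphism $\alpha'$. Once $d$ is killed, the relations $\alpha'_*(v)=v$ identify all the $\Gamma_l$. The quotient in~\eqref{eq:pi1} is therefore $G$.
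\end{proof}

\subsection{Proof of Theorem~\ref{thm:groups}}

Choose $S,\alpha,\alpha'$ by Lemma~\ref{lem:group}, let $g-1$ be the genus of $S$, and put $c_0=2g+1$. Given $c\geq c_0$, take the twisted torus model with $m=c-2g$. By Proposition~\ref{prop:Mprime} and~\eqref{eq:pi1}, it carries a non-degenerate system and has $\pi_1\cong G$, $\chi=4c$ and $\sigma=0$. Now perform $n$ toric blowups. Each lowers $\sigma$ by one and preserves $\pi_1$ and $\chi+\sigma$. \qed

\section{Simply connected phase spaces}\label{sec:homeo}

\subsection{Both parities in signature zero}

In this subsection and the next we use the torus model with $g=1$. Then $S$ is a disk, and we take $\alpha=\alpha'=\mathrm{id}$. The manifold $M'$ is simply connected with $b^+=b^-=2m+3$.

\begin{lemma}\label{lem:spin}
If no optional twist is performed, then $M'$ is spin. Its spin structure induces on the second factor of $S\times W_1$ a spin structure of Arf invariant one.
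\end{lemma}

\begin{proof}
The untwisted manifold $M$ has trivial normal bundle in a product of surfaces, so it is spin. A spin structure on $M$ induces one on both factors of each $H_i\times W_i$, and thus on the five one-holed tori $T_1,T_2,T_3,V_1,V_3$.

The restriction map from $H^1(M;\Z/2)$ to the direct sum of their first cohomology groups is onto. Indeed, classes pulled back from $\Sigma_i$ and supported in $T_i$ restrict arbitrarily to $T_i$ and trivially to the other four. Classes pulled back from $M^0$, under the map collapsing each $H_i$ to $D$, vanish on the $T_i$ and restrict arbitrarily to $V_1\sqcup V_3$, by Section~\ref{sec:top}. So we can choose a spin structure on $M$ which is odd on all five.

In each twist, $\varphi$ then lifts to the spin structure of the one-holed torus which supports it. The boundary of that torus is connected, so one of the two lifts is the identity near the boundary. Gluing with these lifts gives a spin structure on $M'$. Finally, $W_1$ has genus three and contains the disjoint odd handles $T_2$, $T_3$ and $V_1$, so its Arf invariant is one.
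\end{proof}

\begin{lemma}\label{lem:nonspin}
Perform \ref{T3} for all three indices. Of the two manifolds obtained without and with \ref{T4}, at least one is not spin.
\end{lemma}

\begin{proof}
Suppose that both are spin, and restrict the two spin structures to the common subset $P$. Both bound on each meridian $\mu_i$, because $\mu_i$ bounds $H_i\times\{w\}$. Both are odd on $V_1$ and $V_3$, because the spin structure on a fiber is invariant under the monodromy $\varphi$. These curves and surfaces generate $H_1(P)$, so the two structures agree on $P$.

Let $\lambda\subset V_2$ be a simple closed curve crossing $B$ once, and let $q$ be the quadratic function induced on the torus $\partial H_2\times\lambda\subset\partial P$. We know that $q(\mu_2)=0$. In both manifolds the fibers $V_2$ over $T_2$ are odd. Without \ref{T4} this gives $q(\lambda)=1$. With \ref{T4}, pushing the copy of $\lambda$ in such a fiber across the collar $C\times W_2^\circ$ turns it into $\lambda\pm\mu_2$, so $q(\lambda+\mu_2)=1$. This contradicts $q(\lambda+\mu_2)=q(\lambda)+q(\mu_2)+1=0$.
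\end{proof}

\subsection{Spin examples with negative signature}

\begin{proposition}\label{prop:spinneg}
For all $m\geq1$ and $n\geq0$ there is a non-degenerate integrable system on a closed simply connected spin four-manifold with $\sigma=-16n$ and $b^+=2m+3+8n$.
\end{proposition}

\begin{proof}
Let $M'$ be as in Lemma~\ref{lem:spin}, which is the case $n=0$. For $n\geq1$ we replace a product $(\text{disk})\times W_1$ by another piece $Z$.

\textbf{Step 1:} \emph{The new piece.}
Let $\Sigma\to\CP^1$ be a double cover with $4n$ branch points. Let $W\to E$ be a double cover of an elliptic curve with four branch points, so that $W$ has genus three. The diagonal involution of $\Sigma\times W$ has $16n$ isolated fixed points. The quotient has signature zero and Euler characteristic $16n-8$. Let $\widehat Z$ be its minimal resolution, in which each singular point is replaced by a sphere of square $-2$. Remove from $\widehat Z$ the part $(\text{disk})\times W$ lying over a small disk in $\CP^1$ without branch points. The remainder $Z$ satisfies
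\[
\partial Z=\mbS^1\times W,\qquad \chi(Z)=32n-4,\qquad \sigma(Z)=-16n .
\]
A fixed point in $W$ gives a section of the map from $Z$ to the complementary disk. Since the union of the smooth fibers carries all of $\pi_1(Z)$, it follows that $\pi_1(Z)$ is generated by $\pi_1(W)$.

The canonical bundle of $\Sigma$ is pulled back from $\mathcal O(2n-2)$. That of $W$ is pulled back from the degree two line bundle on $E$ which defines the cover; write this bundle as $\mathcal L^2$. In each case the involution acts on the canonical bundle by minus the pulled back action. The two signs cancel, so the canonical bundle of $\widehat Z$ is pulled back from $\mathcal O(2n-2)\boxtimes\mathcal L^2$. Hence $\widehat Z$ has a spin structure which restricts on $W$ to the pullback of $\mathcal L$. This pullback has $h^0(\mathcal L)+h^0(\mathcal L^{-1})=1$ independent holomorphic sections, so its Arf invariant is one~\cite{At,Jo}.

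\textbf{Step 2:} \emph{Gluing.}
By Lemma~\ref{lem:spin} we can identify $W$ with $W_1$ so that the spin structures correspond. By Moser's method we may assume that the involution preserves the area form of $W_1$. Replace $S_1\times W_1\subset M'$ by $Z$, where $S_1\subset\inte S$ is a smaller disk. The result is spin, and it is simply connected by Proposition~\ref{prop:sc}. It has $\chi=8+4m+32n$ and $\sigma=-16n$, which gives the stated value of $b^+$.

\textbf{Step 3:} \emph{The integrable system.}
Choose an invariant Morse function $h'$ on $W$ which has local extrema at the fixed points and has at least as many minima and maxima as $h_1$. By adding cancelling pairs of critical points to $f_2$ in $\inte H_2\setminus T_2$ at the outset, we arrange that $h_1$ and $h'$ have the same number of critical points of each index. We also choose $f_1$ so that $S\setminus\inte S_1$ is a long annulus of regular level circles. Neither choice affects the functions $r_i$.

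The twists performed in Lemma~\ref{lem:spin} leave $F$ unchanged on $S\times W_1$. Over the outer third of the annulus, use Lemma~\ref{lem:straight} to pass from $F$ to $\Phi_1(f_1,h_1)$. Over the inner third, use Lemmas~\ref{lem:path} and~\ref{lem:criteria}(b) to pass to $\Phi_1(f_1,h')$.

Let $\widetilde S\subset\Sigma$ be the double cover of $S_1$ with $4n$ branch points. Choose on it an invariant area form and an invariant Morse function $\tilde f$ with local extrema at the fixed points. Near $\partial\widetilde S$ we take them to be the pullbacks of the given area form and of $f_1$. Then $\Phi_1(\tilde f,h')$ extends the system over the symplectic orbifold $(\widetilde S\times W)/(\Z/2)$. It is non-degenerate away from the singular points, by Lemma~\ref{lem:criteria}(a).

Near a fixed point, each involution is the half turn of the circle action generated by the action variable of $\tilde f$ or $h'$. So near each singular point the system is the toric system on $\mathbb C^2/\pm1$, up to a local diffeomorphism of $\R^2$. A toric corner chop replaces the singular point by a sphere of square $-2$. This yields $Z$, together with a non-degenerate system.
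\end{proof}

\subsection{Proof of Theorem~\ref{thm:homeo}}

The intersection form of $N$ is indefinite, so it is determined by $b^+$, $b^-$ and its parity. By Freedman~\cite{Fr}, closed simply connected smooth four-manifolds with isomorphic intersection forms are homeomorphic. It therefore suffices to realize these three invariants.

\textbf{Case 1: $N$ is not spin.}
If $b^+=1$, take a toric blowup of $\CP^2$.

If $b^+=3$, then $b^-\geq5$. Take the twisted cylinder model with $g=2$, $\alpha=\varphi$ and $\alpha'=\mathrm{id}$. It is simply connected by~\eqref{eq:pi1}, and $(b^+,b^-)=(3,5)$ by~\eqref{eq:numbers}. Its form is odd because its signature is $-2$. Blow it up $b^--5$ times.

If $b^+\geq5$, write $b^+=2m+3$. Take the non-spin manifold given by Lemma~\ref{lem:nonspin} and blow it up $b^--b^+$ times.

\textbf{Case 2: $N$ is spin.}
By Rokhlin's theorem $\sigma(N)=-16n$ for some $n\geq0$. The hypothesis says that $b^+=2m+3+8n$ with $m\geq1$, so Proposition~\ref{prop:spinneg} applies. \qed

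\begin{thebibliography}{APY26}

\bibitem[AP08]{AP} A.~Akhmedov and B.~D. Park. Exotic smooth structures on small 4-manifolds. \emph{Invent. Math.} 173 (2008), 209--223.

\bibitem[APY26]{APY} A.~Akhmedov, B.~D. Park, and S.-K. Yeung. Symplectic configurations on Dolgachev surfaces and exotic four-manifolds. arXiv:2612.04852.

\bibitem[Ati71]{At} M.~F. Atiyah. Riemann surfaces and spin structures. \emph{Ann. Sci. \'Ecole Norm. Sup.} 4 (1971), 47--62.

\bibitem[BK07]{BK07} S.~Baldridge and P.~Kirk. On symplectic 4-manifolds with prescribed fundamental group. \emph{Comment. Math. Helv.} 82 (2007), 845--875.

\bibitem[BK08]{BK08} S.~Baldridge and P.~Kirk. A symplectic manifold homeomorphic but not diffeomorphic to $\CP^2\#3\CPb$. \emph{Geom. Topol.} 12 (2008), 919--940.

\bibitem[Bay26]{Ba} R.~\.I. Baykur. Small exotic 4-manifolds with signature zero. arXiv:2611.39081.

\bibitem[BH23]{BH} R.~\.I. Baykur and N.~Hamada. Exotic 4-manifolds with signature zero. arXiv:2305.10908.

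\bibitem[BF04]{BF} A.~V. Bolsinov and A.~T. Fomenko. \emph{Integrable Hamiltonian systems: geometry, topology, classification}. Chapman \& Hall/CRC, 2004.

\bibitem[DPS09]{DPS} A.~Dimca, \c{S}.~Papadima, and A.~I. Suciu. Non-finiteness properties of fundamental groups of smooth projective varieties. \emph{J. Reine Angew. Math.} 629 (2009), 89--105.

\bibitem[Eli90]{El} L.~H. Eliasson. Normal forms for Hamiltonian systems with Poisson commuting integrals: elliptic case. \emph{Comment. Math. Helv.} 65 (1990), 4--35.

\bibitem[Exo26]{Pen} \emph{Exotic symplectic $S^2\times S^2$ and $\CP^2\#\CPb$ via pencils}. Preprint, arXiv:2612.33972.

\bibitem[Fom95]{Fo} A.~T. Fomenko. \emph{Symplectic geometry}, second edition. Gordon and Breach, 1995.

\bibitem[Fre82]{Fr} M.~H. Freedman. The topology of four-dimensional manifolds. \emph{J. Differential Geom.} 17 (1982), 357--453.

\bibitem[Gom95]{Go} R.~E. Gompf. A new construction of symplectic manifolds. \emph{Ann. of Math.} 142 (1995), 527--595.

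\bibitem[HP21]{HP} S.~Hohloch and J.~Palmer. Extending compact Hamiltonian $\mbS^1$-spaces to integrable systems with mild degeneracies in dimension four. arXiv:2105.00523.

\bibitem[Joh80]{Jo} D.~Johnson. Spin structures and quadratic forms on surfaces. \emph{J. London Math. Soc.} 22 (1980), 365--373.

\bibitem[Koz79]{Ko} V.~V. Kozlov. Topological obstructions to the integrability of natural mechanical systems. \emph{Soviet Math. Dokl.} 20 (1979), 1413--1415.

\bibitem[Ler95]{Le} E.~Lerman. Symplectic cuts. \emph{Math. Res. Lett.} 2 (1995), 247--258.

\bibitem[LS10]{LS} N.~C. Leung and M.~Symington. Almost toric symplectic four-manifolds. \emph{J. Symplectic Geom.} 8 (2010), 143--187.

\bibitem[Lut95]{Lu} K.~M. Luttinger. Lagrangian tori in $\R^4$. \emph{J. Differential Geom.} 42 (1995), 220--228.

\bibitem[Mak05]{Ma} S.~Maksymenko. Path-components of Morse mappings spaces of surfaces. \emph{Comment. Math. Helv.} 80 (2005), 655--690.

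\bibitem[Mos80]{Mo} J.~Moser. Various aspects of integrable Hamiltonian systems. In \emph{Dynamical systems}, Progr. Math. 8, Birkh\"auser, 1980.

\bibitem[Tai88]{Ta} I.~A. Taimanov. Topological obstructions to integrability of geodesic flows on non-simply-connected manifolds. \emph{Math. USSR-Izv.} 30 (1988), 403--409.

\bibitem[Tau94]{Tau} C.~H. Taubes. The Seiberg--Witten invariants and symplectic forms. \emph{Math. Res. Lett.} 1 (1994), 809--822.

\bibitem[ZVC80]{ZVC} H.~Zieschang, E.~Vogt, and H.-D. Coldewey. \emph{Surfaces and planar discontinuous groups}. Lecture Notes in Math. 835, Springer, 1980.

\bibitem[Zun03]{Zu} N.~T. Zung. Symplectic topology of integrable Hamiltonian systems, II: topological classification. \emph{Compositio Math.} 138 (2003), 125--156.

\end{thebibliography}

\end{document}
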